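\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{Compactness of sums of Toeplitz products on the Hardy space of the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a finite sum of finite products of Toeplitz operators with bounded symbols is compact on the Hardy space of the unit sphere in $\C^n$. It is necessary and sufficient that the operator and its adjoint vanish asymptotically on finitely many explicit families of functions, built from the symbols and the Poisson--Szeg\H{o} kernel. Four families suffice for $T_{fg}-T_fT_g$. For $n=1$ the problem was solved by Axler, Chang, Sarason and Volberg and by Guo and Zheng, but the one-variable criterion for $T_{fg}-T_fT_g$ is known to fail for $n\geq 2$. We also characterize the compact operators in the full Toeplitz algebra through Berezin transforms.
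\end{abstract}

\section{Introduction}
On the standard Bergman and Fock spaces, the Berezin transform decides whether an operator built from Toeplitz operators with bounded symbols is compact \cite{AZ,BI,Su}. This is false on Hardy spaces, and a similar failure was recently found on certain weighted Bergman spaces \cite{LW}. The subject of this paper is the compactness problem on the Hardy space of the sphere.

Let $S$ be the unit sphere of $\C^n$ with normalized measure $\sigma$, and let $P$ be the orthogonal projection of $L^2=L^2(\sigma)$ onto the Hardy space $H^2$. We identify $f\in L^\infty$ with its multiplication operator, and we extend operators on $H^2$ by zero to $L^2$. The Toeplitz and Hankel operators are then $T_f=PfP$ and $H_f=(I-P)fP$, and $T_{fg}-T_fT_g=H_{\bar f}^\ast H_g$. By $\mathcal T$ we denote the norm closed algebra generated by all $T_f$. For $|z|<1$ put
\[ k_z(x)=\frac{(1-|z|^2)^{n/2}}{(1-x\cdot\bar z)^n},\qquad \psi_z=(1-|z|^2)^{n/2}|k_z|^2 . \]
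Thus $\psi_z$ is the Poisson--Szeg\H{o} kernel, scaled so that $P\psi_z=k_z$. The Berezin transform of $A$ is $\widetilde A(z)=\langle Ak_z,k_z\rangle$. On the circle one has the following classical result.

\begin{thm*}[\cite{ACS,Vo,Zh1}]
Let $n=1$. Then $T_{fg}-T_fT_g$ is compact if and only if $H^\infty[\bar f]\cap H^\infty[g]\subseteq H^\infty+C$, and this holds if and only if
\begin{equation}\label{zheng}
\|H_{\bar f}k_z\|\,\|H_gk_z\|\to0,\quad |z|\to1 .
\end{equation}
\end{thm*}

Commutators on the circle were treated by Gorkin and Zheng \cite{GoZ}, and arbitrary finite sums of finite products by Guo and Zheng \cite{GuZ}. For $n\geq2$, Zheng \cite{Zh2} proved that \eqref{zheng} is still sufficient, and Xia \cite{Xia1} showed that it is no longer necessary. The case $f=\bar g$, which concerns a single Hankel operator, is understood \cite{Xia2}. To our knowledge, no necessary and sufficient condition was known for general $f,g$ when $n\geq 2$. Our first theorem gives one, for all finite sums of finite products.

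\begin{thmA}
Let $n\geq1$ and $A=\sum_{i=1}^M T_{f_{i,1}}\cdots T_{f_{i,m_i}}$ with $f_{i,j}\in L^\infty$. Then $A$ is compact if and only if the functions $Ak_z$, $A^\ast k_z$ and
\[ A\,P\bar f_{i,m_i}\cdots P\bar f_{i,j+1}\,\psi_z,\qquad A^\ast Pf_{i,1}\cdots Pf_{i,j}\,\psi_z\qquad(1\leq i\leq M,\ 1\leq j<m_i) \]
tend to $0$ in norm as $|z|\to1$. In particular, $A=T_{fg}-T_fT_g$ is compact if and only if
\[ \|Ak_z\|+\|A^\ast k_z\|+\|AP(\bar g\psi_z)\|+\|A^\ast P(f\psi_z)\|\to0,\quad |z|\to1 . \]
\end{thmA}

Testing on $k_z$ alone is not enough, see Section 4. A general element of $\mathcal T$ comes with no distinguished symbols, and our second theorem accordingly tests with all of them.

\begin{thmB}
Let $n\geq 1$. An operator $A$ on $H^2$ is compact if and only if $A\in\mathcal T$ and, for all $g,h\in L^\infty$, the Berezin transform of $T_hAT_g$ tends to $0$ as $|z|\to1$.
\end{thmB}

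Our starting point is Fulsche's treatment of the Fock space \cite{Fu}, which builds on Werner's quantum harmonic analysis \cite{We}; see \cite{De} for a Bergman space version. There, compactness is a Tauberian statement with two ingredients. First, by Wiener's approximation theorem, the shifts of one regular object span a dense subspace, so a single test at infinity controls all others. Second, operators in the Toeplitz algebra are continuous under a group action, so they can be replaced by averages, to which the tests apply.

On the sphere the first ingredient survives, with M\"obius maps as shifts and the Poisson--Szeg\H{o} kernel as the regular object. The second survives as continuity with respect to functions of small mean oscillation, and this leads to Theorem B. Theorem A needs a further step. We attach to $A$ two finite-dimensional spaces of functions which determine how $A$ and $A^\ast$ act at a distance. Wiener's argument shows that $A$ and $A^\ast$ are small on the restrictions of these functions to small cubes. We then expand $A$ in martingale differences adapted to the two spaces.

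We add the following consequences.
\begin{enumerate}
\item The essentially commuting pairs of Toeplitz operators on the sphere are characterized.
\item For symbols whose shifted Szeg\H{o} projections form relatively compact sets, the kernels $k_z$ alone decide compactness of $T_{fg}-T_fT_g$.
\item A weak form of the Axler--Chang--Sarason--Volberg alternative is necessary in every dimension.
\end{enumerate}

Section 2.1 collects facts on the Szeg\H{o} projection, and Section 2.2 contains the Wiener argument. In Section 2.3 we encode $A$ in a triangular system, and in Section 2.4 we construct the adapted decomposition. Theorem A is proved in Section 3.1, the consequences in Section 3.2, and Theorem B in Section 3.3. Section 4 contains an example and some comments.

Several tools are borrowed. Adapted martingale differences and paraproducts come from proofs of the $T(b)$ theorem \cite{CJS,NTV}, and Lemma \ref{molecule} is the usual estimate for molecules \cite{CW}. Lemma \ref{carleson} and its proof are due to Culiuc and Treil \cite{CT}. Logarithmic cut-off functions go back to \cite{CR,GJ}. Slowly varying partitions of unity are a standard tool on the Fock space, see \cite{BI,Ha}.

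\section{Shifts and adapted decompositions on the sphere}

\subsection{The Szeg\H{o} projection}
We use the metric $d(x,y)=|1-x\cdot\bar y|^{1/2}$ on $S$ and put $\nu=2n$. We write $|F|=\sigma(F)$ and $[u]_{p,F}=(|F|^{-1}\int_F|u|^p\,d\sigma)^{1/p}$. Balls of radius $r\leq2$ have measure comparable to $r^\nu$. The projection $P$ is bounded on $L^p$ for $1<p<\infty$. Off the diagonal it is given by the Hermitian kernel $K(x,y)=(1-x\cdot\bar y)^{-n}$, and
\begin{equation}\label{kernel}
|K(x,y)|\leq \frac1{d(x,y)^{\nu}},\qquad |K(x,y)-K(x,y')|\leq \frac{C\,d(y,y')}{d(x,y)^{\nu+1}}\quad\text{if } 2d(y,y')\leq d(x,y).
\end{equation}
See \cite{Ru} for these facts. The commutator $[P,\chi]$ is compact for $\chi\in C(S)$ \cite{Co}, and $\|[P,\chi]\|\leq C\|\chi\|_{\BMO}$, where $\BMO$ refers to $d$-balls \cite{CRW}.

By \cite[Theorem 11]{Ch} there are $\delta,\eta\in(0,1)$ and finite partitions $\D_s$, $s\geq0$, of $S$ up to null sets, each refining the previous one, with the following properties. Every \emph{cube} $Q\in\D_s$ has a center $x_Q$ with $B(x_Q,c\delta^s)\subseteq Q\subseteq B_Q:=B(x_Q,C\delta^s)$, and
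\begin{equation}\label{boundary}
|\{x\in Q;\ d(x,S\setminus Q)\leq\theta\delta^s\}|\leq C\theta^\eta|Q|,\quad \theta>0 .
\end{equation}
Cubes from different generations are regarded as different, and $R\subseteq Q$ means that $R$ is $Q$ or a descendant of $Q$. Put $Z_0(Q)=B_Q$ and $Z_j(Q)=2^jB_Q\setminus2^{j-1}B_Q$ for $j\geq1$, and let
\[ \|v\|_Q=\sup_{j\geq0}2^{j(\nu+1)/2}\|v\|_{L^2(Z_j(Q))}. \]

\begin{lem}\label{molecule}
If $\int v\,d\sigma=0$, then $\|Pv\|_Q\leq C\|v\|_Q$.
\end{lem}
\begin{proof}
Let $\|v\|_Q=1$ and let $r$ be the radius of $B_Q$. Then $\|v\|\leq C$, which settles $j\leq2$, and $\|v\|_{L^1(Z_i(Q))}\leq Cr^{\nu/2}2^{-i/2}$. For $j\geq3$ write $v=v_1+v_2$, where $v_1$ is the part of $v$ in $2^{j-2}B_Q$. Then $\|Pv_2\|\leq\|v_2\|\leq C2^{-j(\nu+1)/2}$. For $x\in Z_j(Q)$ we have
\[ Pv_1(x)=\int (K(x,y)-K(x,x_Q))v_1(y)\,d\sigma(y)-K(x,x_Q)\int v_2\,d\sigma . \]
By \eqref{kernel}, both terms are bounded by $C(2^jr)^{-\nu}r^{\nu/2}2^{-j/2}$. Since $|Z_j(Q)|\leq C(2^jr)^\nu$, the claim follows.
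\end{proof}

\subsection{Shifts and Wiener's approximation theorem}
Let $\varphi_z$ be the involutive automorphism of the unit ball which exchanges $0$ and $z$. We recall from \cite{Ru} that
\begin{equation}\label{moebius}
1-\varphi_z(x)\cdot\overline{\varphi_z(y)}=\frac{(1-|z|^2)(1-x\cdot\bar y)}{(1-x\cdot\bar z)(1-z\cdot\bar y)},\quad |x|,|y|\leq1 .
\end{equation}
The shift $U_zu=(u\circ\varphi_z)k_z$ is a self-adjoint unitary on $L^2$. It commutes with $P$, and $U_zfU_z=f\circ\varphi_z$. Put $\mu_z(x)=(1-z\cdot\bar x)^n$ for $|z|\leq1$. From \eqref{moebius} one obtains
\begin{equation}\label{shift}
U_z(\mu_z|k_w|^2)=(1-|z|^2)^{n/2}|k_{\varphi_z(w)}|^2=\frac{|1-w\cdot\bar z|^n}{(1-|w|^2)^{n/2}}\,\psi_{\varphi_z(w)} .
\end{equation}
In particular, $\psi_z=U_z\mu_z$ is bounded in $L^2$. As $\|\psi_z\|_{L^1}\to0$, it tends to $0$ weakly as $|z|\to1$.

\begin{lem}\label{wiener}
Let $X$ be a bounded operator on $L^2$ with $\|X\psi_z\|\to0$ as $|z|\to1$. Then $\|XU_zu\|\to0$ as $|z|\to1$, uniformly for $u$ in compact subsets of $L^2$.
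\end{lem}
\begin{proof}
It suffices to show that $XU_{z_i}\to0$ strongly whenever $z_i\to\zeta\in S$. For fixed $w$ we have $|\varphi_{z_i}(w)|\to1$, and $\mu_{z_i}\to\mu_\zeta$ uniformly. So \eqref{shift} gives $XU_{z_i}(\mu_\zeta|k_w|^2)\to0$. The functions $\mu_\zeta|k_w|^2$ span a dense subspace. Indeed, if $v$ is orthogonal to all of them, then the Poisson--Szeg\H{o} integral of $v\bar\mu_\zeta$ vanishes, and hence $v=0$.
\end{proof}

For $\Lambda\geq1$, $\zeta\in S$ and $0<r<1$, we call $\chi$ a \emph{$\Lambda$-bump at $(\zeta,r)$} if it vanishes outside $B(\zeta,\Lambda r)$, is bounded by $\Lambda$, and is Lipschitz for $d$ with constant $\Lambda/r$.

\begin{lem}\label{bumps}
Fix $\Lambda$. Let $(\zeta,r)$ vary, let $\chi$ run through the $\Lambda$-bumps at $(\zeta,r)$, and put $z=(1-r^2)\zeta$. Then the functions $\chi\circ\varphi_z$ and $r^{-n}U_z\chi$ form a relatively compact subset of $C(S)$.
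\end{lem}
\begin{proof}
Constants depend on $\Lambda$ here. We have $r^2\leq1-|z|^2\leq2r^2$ and
\begin{equation}\label{size}
|1-x\cdot\bar z|\leq r^2+d(x,\zeta)^2,\quad x\in S .
\end{equation}
For $x\in B(\zeta,\Lambda r)$ and $y\in S$, \eqref{moebius} therefore yields
\[ |\chi(x)-\chi(y)|\leq \frac{C\,d(x,y)}{r+d(x,y)}\leq C\,d(\varphi_z(x),\varphi_z(y)). \]
So $\chi\circ\varphi_z$ is uniformly bounded and Lipschitz. Where it does not vanish, we have $|1-x\cdot\bar z|=(1-|z|^2)/|1-\varphi_z(x)\cdot\bar z|\geq c$, and on the set defined by this inequality $r^{-n}k_z$ is uniformly bounded and Lipschitz. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Triangular systems}
Let $m\geq 1$, and let $N=(N_{kl})_{0\leq k,l\leq m}$ be a strictly lower triangular matrix with entries in $L^\infty$. On $\mathcal H=L^2(S;\C^{m+1})$, with $P$ acting componentwise, define
\[ \mathcal R=P(I-NP)^{-1},\qquad V=(I-PN^\ast)^{-1},\qquad V'=(I-PN)^{-1},\qquad A=\mathcal R_{m0}. \]
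All inverses are finite Neumann series. Note that $V_{00}=V'_{mm}=I$, $V^\ast=(I-NP)^{-1}$ and $A^\ast=V_{0m}P$. Until the end of Section 3.1, constants may depend on $n$ and $N$.

\begin{defn}
We say that $N$ \emph{passes the test} if, as $|z|\to1$,
\[ \|AV_{0k}\psi_z\|\to0\quad(0\leq k<m),\qquad \|A^\ast V'_{mk}\psi_z\|\to0\quad(0<k\leq m). \]
\end{defn}
This includes $\|Ak_z\|\to0$ and $\|A^\ast k_z\|\to0$. Replacing $N$ by $N^\ast$ and reversing the order of the indices exchanges $A$ with $A^\ast$ and $V$ with $V'$. Every statement below therefore has a \emph{mirror image}, which we use without separate proof.

Regarding $c\in\C^{m+1}$ as a constant function, put
\[ \mathcal E=\{Vc;\ c\in\C^{m+1}\},\qquad \mathcal E'=\{V'c;\ c\in\C^{m+1}\}. \]
If $h=Vc$, then $h=c+PN^\ast h$ and $h\in L^4$. Also $h(x)=H(x)c$, where $H$ is a triangular matrix function with ones on the diagonal. Hence $h$ is determined by its restriction to any cube.

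\begin{lem}\label{growth}
For $h\in\mathcal E$, every cube $Q$ and $j\geq0$ we have $[h]_{4,2^jB_Q}\leq C(1+j)^m[h]_{2,Q}$.
\end{lem}
\begin{proof}
Let $B=B_Q$ and $a=[h]_{2,Q}$. We prove $[h_k]_{4,2^jB}\leq C(1+j)^{m-k}a$ by downward induction on $k$. The component $h_m$ is constant. For $k<m$, the function $h_k$ differs by a constant from $Py$, where $y=\sum_{l>k}\overline{N_{lk}}h_l$. Split $y$ into its parts inside and outside $2^{j+1}B$. Using $L^4$ boundedness for the first part and \eqref{kernel} for the second, we find constants $\gamma_j$ with
\[ [h_k-\gamma_j]_{4,2^jB}\leq C\sum_{i\geq1}2^{-i}[y]_{4,2^{j+i}B}\leq C(1+j)^{m-k-1}a . \]
It follows that $|\gamma_0|\leq Ca$ and $|\gamma_{j+1}-\gamma_j|\leq C(1+j)^{m-k-1}a$. Summation completes the induction.
\end{proof}

\begin{prop}\label{cubes}
If $N$ passes the test, then
\[ \sup\left\{\frac{\|A(1_Qh_0)\|}{\|1_Qh\|};\ Q\in\D_s,\ 0\neq h\in\mathcal E\right\}\to0,\quad s\to\infty . \]
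\end{prop}
\begin{proof}
We first claim that, for all $0\leq k\leq m$,
\begin{equation}\label{alltests}
\|AV_{0k}U_zu\|\to0\ \text{ as }|z|\to1,\ \text{ uniformly for $u$ in compact subsets of }L^2 .
\end{equation}
For $k<m$ this is Lemma \ref{wiener}. For $k=m$ it suffices to consider a fixed $u\in C(S)$. Put $\chi=u\circ\varphi_z$, so that $U_zu=\chi k_z$. We have $[V,\chi]=V[P,\chi]N^\ast V$, and the last row of $N^\ast$ is zero. Therefore
\[ V_{0m}U_zu=\chi A^\ast k_z+\sum_{k<m}V_{0k}U_z[P,u]U_z(N^\ast V)_{km}k_z . \]
The first term tends to $0$. Since $[P,u]$ is compact, the cases $k<m$ of \eqref{alltests} apply to the other terms. This proves the claim.

Now let $Q\in\D_s$, $r=\delta^s$ and $z=(1-r^2)x_Q$, and let $h=Vc$ satisfy $[h]_{2,Q}=1$. Fix $\theta\in(0,1)$ and put $\chi(x)=\min\{1,d(x,S\setminus Q)/(\theta r)\}$. By \eqref{boundary} and Lemma \ref{growth},
\begin{equation}\label{cutoff}
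\|(1_Q-\chi)h\|\leq C\theta^{\eta/4}r^n .
\end{equation}
Let $y=1_{5B_Q}N^\ast h$, so that $\|y\|\leq Cr^n$. We have $\chi h=Vw$, where
\[ w=(I-PN^\ast)(\chi h)=\chi(h-Py)-[P,\chi]y . \]
On $B_Q$, the function $h-Py=c+P(N^\ast h-y)$ is Lipschitz with constant $C/r$, by \eqref{kernel} and Lemma \ref{growth}. Since $[h-Py]_{2,Q}\leq C$, it is also bounded there by $C$. So $\chi$ and the components of $\chi(h-Py)$ are $\Lambda$-bumps at $(x_Q,r)$, with $\Lambda$ depending only on $\theta$. We have
\[ r^{-n}U_zw=r^{-n}U_z(\chi(h-Py))-[P,\chi\circ\varphi_z](r^{-n}U_zy). \]
By Lemma \ref{bumps}, this lies in a compact subset of $\mathcal H$ which depends only on $\theta$. Here we use that $u\mapsto[P,u]$ is continuous from $C(S)$ into the compact operators. Thus \eqref{alltests} gives $\|A(\chi h_0)\|=\|\sum_kAV_{0k}w_k\|=o(r^n)$, uniformly in $Q$ and $h$. Combine this with \eqref{cutoff} and let $\theta\to0$.
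\end{proof}

\subsection{Adapted martingale differences}
We would like to project onto functions which agree on each cube with some $h_0$, $h\in\mathcal E$. However, $\|1_Qh_0\|$ can be much smaller than $\|1_Qh\|$, and then Proposition \ref{cubes} says nothing. We therefore keep the other components with a small weight. Fix $0<t<1$ and put
\[ D=\operatorname{diag}(1,t,\dots,t),\quad D'=\operatorname{diag}(t,\dots,t,1),\quad \bA=D'\mathcal RD,\quad E=D\mathcal E,\quad E'=D'\mathcal E' . \]
Then $\bA_{m0}=A$, and for $g=Dh\in E$ we have
\begin{equation}\label{compare}
t|h|\leq|g|\leq|h|\quad\text{pointwise}.
\end{equation}
\emph{No constant $C$ below depends on $t$.}

Let $\Pi_s$ be the orthogonal projection of $\mathcal H$ onto the functions which agree on each $Q\in\D_s$ with some element of $E$. These projections have finite rank and increase with $s$. They converge strongly to $I$: if $u$ is orthogonal to all their ranges, then $H^\ast Du\in L^1$ has mean zero on every cube, so $u=0$. Put $\Delta_s=\Pi_{s+1}-\Pi_s$, and $\Delta_Q=1_Q\Delta_s$ for $Q\in\D_s$. The $\Delta_Q$ are mutually orthogonal projections. A function in $\ran\Delta_Q$ vanishes outside $Q$, is orthogonal to $E$, and agrees on each child of $Q$ with an element of $E$. We define $\Pi'_s,\Delta'_s,\Delta'_Q$ in the same way from $E'$.

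\begin{lem}\label{decay}
If $u\in\ran\Delta_Q$, then $\|\bA u\|_Q\leq C\|u\|$.
\end{lem}
\begin{proof}
Let $v=V^\ast Du$, so that $\bA u=D'Pv$. For constant $c$ we have $\langle v,c\rangle=\langle u,DVc\rangle=0$. Hence every component of $v$ has mean zero. Since $v_k=(Du)_k+\sum_{l<k}N_{kl}Pv_l$, Lemma \ref{molecule} and induction on $k$ give $\|v_k\|_Q+\|Pv_k\|_Q\leq C\|u\|$.
\end{proof}

For $Q\in\D_s$, $k\geq0$ and $e\in\mathcal H$, put
\[ \Sigma_{Q,k}(e)=\sum_{R\in\D_{s+k},\,R\subseteq Q}\|\Delta'_R\bA(1_{S\setminus Q}e)\|^2 . \]

\begin{lem}\label{far}
With $\kappa=\eta/4$, the following estimates hold.
\begin{enumerate}[(1)]
\item $\Sigma_{Q,k}(g)\leq Ct^{-2}\delta^{\kappa k}\|1_Qg\|^2$ for $g\in E$.
\item $\sum_{Q\in\D_s}\Sigma_{Q,k}(u)\leq Ct^{-2}\delta^{\kappa k}\|u\|^2$ for $u\in\ran\Pi_s$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ell=\delta^{s+k}$ and $R\in\D_{s+k}$. The mirror image of Lemma \ref{decay}, duality and the Cauchy--Schwarz inequality give
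\[ \|\Delta'_R\bA e\|^2\leq C\Big(\sum_j2^{-j(\nu+1)/2}\|e\|_{L^2(Z_j(R))}\Big)^2\leq C\int\frac{|e(y)|^2\,d\sigma(y)}{(1+d(y,x_R)/\ell)^{\nu+1/2}} . \]
Thus $\Sigma_{Q,k}(e)\leq C\int_{S\setminus Q}\Theta|e|^2\,d\sigma$, where $\Theta(y)$ is the sum of $(1+d(y,x_R)/\ell)^{-\nu-1/2}$ over all $R\in\D_{s+k}$ with $R\subseteq Q$. For $\lambda\geq1$, a ball of radius $\lambda\ell$ contains at most $C\lambda^\nu$ of the centers $x_R$. Hence
\[ \Theta(y)\leq C(1+d(y,Q)/\ell)^{-1/2},\qquad \Theta\leq C\delta^{k/2}2^{-j(\nu+1/2)}\ \text{ on }Z_j(Q),\ j\geq2 . \]
Up to a null set, $2B_Q\setminus Q$ is covered by boundedly many other cubes of $\D_s$. By \eqref{boundary} for these cubes, the part of it where $d(y,Q)\leq\delta^{s+k/2}$ has measure at most $C\delta^{\eta k/2}|Q|$. On the remaining part, $\Theta^2\leq C\delta^{k/2}$. So $\int_{2B_Q\setminus Q}\Theta^2\,d\sigma\leq C\delta^{2\kappa k}|Q|$, and we arrive at
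\[ \Sigma_{Q,k}(e)\leq C\delta^{\kappa k}\Big(|Q|^{1/2}\|e\|^2_{L^4(2B_Q)}+\sum_{j\geq2}2^{-j(\nu+1/2)}\|e\|^2_{L^2(2^jB_Q)}\Big). \]
Now (1) follows from Lemma \ref{growth} and \eqref{compare}. For (2), the same two facts give $[u]_{4,Q'}\leq Ct^{-1}[u]_{2,Q'}$ for every $Q'\in\D_s$, which takes care of the first term. For the second term, use that each point lies in at most $C2^{j\nu}$ of the balls $2^jB_Q$, $Q\in\D_s$.
\end{proof}

The last lemma is the matrix Carleson embedding theorem of \cite{CT}. We recall its proof, because it matters that the constant depends only on $\dim E=m+1$.

\begin{lem}\label{carleson}
Let $q_Q$ be nonnegative Hermitian forms on $E$ with $\sum_{R\subseteq Q}q_R(g)\leq b\|1_Qg\|^2$ for all cubes $Q$ and all $g\in E$. For $u\in\mathcal H$ and $Q\in\D_s$, let $G_Q\in E$ agree with $\Pi_su$ on $Q$. Then $\sum_Qq_Q(G_Q)\leq C_mb\|u\|^2$.
\end{lem}
\begin{proof}
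Assume $b=1$ and put $M_Q=\sum_{R\subseteq Q}q_R$. For $0\leq\lambda\leq1$ let
\[ \Phi_Q=\max_{g\in E}\big(2\operatorname{Re}\langle1_Qu,g\rangle-\|1_Qg\|^2-\lambda M_Q(g)\big), \]
with maximizer $g_Q(\lambda)$. Then $0\leq\Phi_Q\leq\|1_Qu\|^2$. Inserting $g_Q(\lambda)$ for each child $Q'$ of $Q$ gives $\sum_{Q'}\Phi_{Q'}\geq\Phi_Q+\lambda q_Q(g_Q(\lambda))$. By telescoping, $\lambda\sum_Qq_Q(g_Q(\lambda))\leq\|u\|^2$.

Let the operator $Y_Q$ on $E$ represent $M_Q$ in the inner product $\langle1_Q\,\cdot,\cdot\rangle$. Then $0\leq Y_Q\leq I$ and $g_Q(\lambda)=(I+\lambda Y_Q)^{-1}G_Q$. So $\det(I+\lambda Y_Q)\,g_Q(\lambda)$ is a polynomial in $\lambda$ of degree at most $m$ with value $G_Q$ at $0$, and the determinant lies in $[1,2^{m+1}]$. Lagrange interpolation at $\lambda_j=j/(m+1)$, $1\leq j\leq m+1$, gives $q_Q(G_Q)\leq C_m\sum_jq_Q(g_Q(\lambda_j))$. Now sum over $Q$.
\end{proof}

\section{Applications to Toeplitz operators}

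\subsection{Finite sums of finite products}
\begin{thm}\label{system}
The operator $A=\mathcal R_{m0}$ is compact if and only if $N$ passes the test.
\end{thm}
\begin{proof}
Necessity is clear, since $\psi_z$ is bounded and tends to $0$ weakly. Suppose that $N$ passes the test, and fix $0<t<1$. We estimate the essential norm of $\bA$.

\emph{Step 1: single cubes.} By Proposition \ref{cubes} there is $s_0$ such that $\|A(1_Qh_0)\|\leq t^2\|1_Qh\|$ for all $h\in\mathcal E$ and all cubes of generation at least $s_0$, and such that the mirror image holds as well. Let $g=Dh$, and let $e_0$ be the basis vector of $\C^{m+1}$ with index $0$. Then
\[ \bA(1_Qg)=D'\mathcal R(1_Qh_0e_0)+t^2D'\mathcal R(1_Q(h-h_0e_0)). \]
In the first term, the last component is $A(1_Qh_0)$ and the others have norm at most $Ct\|1_Qh_0\|\leq Ct\|1_Qg\|$. With \eqref{compare} we obtain, for these cubes,
\begin{equation}\label{small}
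\|\bA(1_Qg)\|\leq Ct\|1_Qg\|,\quad g\in E .
\end{equation}

\emph{Step 2: single generations.} Let $s\geq s_0$, $u\in\ran\Delta_s$ and $u_Q=\Delta_Qu$ for $Q\in\D_s$. A cube has boundedly many children, so \eqref{small} gives $\|\bA u_Q\|\leq Ct\|u_Q\|$. Each point lies in at most $C2^{j\nu}$ of the sets $Z_j(Q)$. Using also Lemma \ref{decay}, we get
\[ \|\bA u\|\leq\sum_j\Big\|\sum_Q1_{Z_j(Q)}\bA u_Q\Big\|\leq C\sum_j2^{j\nu/2}\min\{t,2^{-j(\nu+1)/2}\}\|u\|\leq Ct^{1/(\nu+1)}\|u\| . \]

\emph{Step 3: distant generations.} Let $J$ be the least integer with $\delta^{\kappa J}\leq t^4$, so that $J\leq C\log(2/t)$. Let $u=\sum_{s\geq s_0}u_s$ be a finite sum with $u_s\in\ran\Delta_s$. We claim that
\begin{equation}\label{offdiag}
\Big\|\sum_{s\geq s_0}\ \sum_{s'>s+J}\Delta'_{s'}\bA u_s\Big\|\leq Ct\|u\| .
\end{equation}
For $Q\in\D_{s+1}$ let $g_Q\in E$ agree with $u_s$ on $Q$. If $k\geq J$, $R\in\D_{s+1+k}$ and $R\subseteq Q$, then
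\[ \Delta'_R\bA u_s=\Delta'_R\bA g_Q+\Delta'_R\bA\big(1_{S\setminus Q}(u_s-g_Q)\big). \]
For fixed $k$, the second terms belong to different cubes $R$ as $s$ and $R$ vary, so they are mutually orthogonal. By both parts of Lemma \ref{far}, their sum has norm at most $Ct^{-1}\delta^{\kappa k/2}\|u\|$. Summing over $k\geq J$ gives at most $Ct\|u\|$.

Next fix $R\in\D_{s'}$ with $s'>s_0+J$, and let $\widehat R\in\D_{s'-J}$ be its ancestor. The functions $g_Q$ which occur for this $R$ add up to the element of $E$ that agrees with $\sum_{s<s'-J}u_s=\Pi_{s'-J}u$ on $\widehat R$. In the notation of Lemma \ref{carleson}, this element is $G_{\widehat R}$. The sum of all first terms therefore has squared norm $\sum_Qq_Q(G_Q)$, where
\[ q_Q(g)=\sum_{R\in\D_{s+J},\,R\subseteq Q}\|\Delta'_R\bA g\|^2\quad\text{for }Q\in\D_s,\ s>s_0, \]
and $q_Q=0$ for the other cubes. If $Q$ has generation at least $s_0$, then \eqref{small} and Lemma \ref{far}(1) yield
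\[ \sum_{Q'\subseteq Q}q_{Q'}(g)\leq2\|\bA(1_Qg)\|^2+2\sum_{k\geq J}\Sigma_{Q,k}(g)\leq Ct^2\|1_Qg\|^2 . \]
For larger cubes the same bound follows by summing over their descendants in $\D_{s_0}$. Lemma \ref{carleson} now completes the proof of \eqref{offdiag}.

\emph{Step 4: conclusion.} Expand $(I-\Pi'_{s_0})\bA(I-\Pi_{s_0})$ into the blocks $\Delta'_{s'}\bA\Delta_s$ with $s,s'\geq s_0$. By Step 2 and orthogonality, each diagonal $s'-s=\text{const}$ has norm at most $Ct^{1/(\nu+1)}$. We use this for $|s'-s|\leq J$. The parts with $s'>s+J$ and $s>s'+J$ are controlled by \eqref{offdiag} and its mirror image. Since $\Pi_{s_0}$ and $\Pi'_{s_0}$ have finite rank,
\[ \|A\|_{\mathrm{ess}}\leq\|\bA\|_{\mathrm{ess}}\leq Ct^{1/(\nu+1)}\log(2/t). \]
Letting $t\to0$ shows that $A$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem A]
We compute $Au$ by the recursion
\[ v_0=u,\qquad v_{(i,j)}=f_{i,j}Pv_{(i,j+1)}\quad(2\leq j\leq m_i),\qquad v_m=\sum_if_{i,1}Pv_{(i,2)},\qquad Au=Pv_m, \]
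where $v_{(i,m_i+1)}$ means $v_0$. Label the pairs $(i,j)$ with $2\leq j\leq m_i$ by $1,\dots,m-1$, in an order in which they can be computed. The recursion then reads $v=ue_0+NPv$ with $N$ strictly lower triangular, and $A=\mathcal R_{m0}$. If $k$ is the label of $(i,j+1)$, the Neumann series give
\[ V_{0k}=P\bar f_{i,m_i}\cdots P\bar f_{i,j+1},\qquad V'_{mk}=Pf_{i,1}\cdots Pf_{i,j}. \]
So the condition of Theorem A says exactly that $N$ passes the test, and Theorem \ref{system} applies.
\end{proof}

\subsection{Commutators and semi-commutators}
Throughout this section $f,g\in L^\infty$. The first result is a special case of Theorem A.

\begin{cor}
The commutator $A=[T_f,T_g]$ is compact if and only if, as $|z|\to1$, the functions $Ak_z$, $A^\ast k_z$, $AP(\bar f\psi_z)$, $AP(\bar g\psi_z)$, $A^\ast P(f\psi_z)$ and $A^\ast P(g\psi_z)$ tend to $0$ in norm.
\end{cor}

We write $f_z=f\circ\varphi_z$ and $g_z=g\circ\varphi_z$.

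\begin{cor}
Suppose that $\{Pf_z;\ |z|<1\}$ and $\{P\bar g_z;\ |z|<1\}$ are relatively compact in $H^2$. Then $A=T_{fg}-T_fT_g$ is compact if and only if $\|Ak_z\|+\|A^\ast k_z\|\to0$ as $|z|\to1$.
\end{cor}
\begin{proof}
We have $P(\bar g\psi_z)=U_zP(\mu_z\bar g_z)$, and $P(\mu_z\bar g_z)=\mu_zP\bar g_z+[P,\mu_z]\bar g_z$ stays in a compact set. So $\|Ak_z\|\to0$ implies $\|AP(\bar g\psi_z)\|\to0$ by Lemma \ref{wiener}. The same argument applies to $A^\ast$ and $f$, and Theorem A finishes the proof.
\end{proof}

For $n=1$, condition \eqref{zheng} says that every sequence tending to the boundary has a subsequence along which one of $Pf_z$, $P\bar g_z$ converges to a constant. If the limit is not required to be constant, this remains necessary in all dimensions.

\begin{prop}\label{alternative}
Let $T_{fg}-T_fT_g$ be compact and $|z_i|\to1$. Then at least one of the sequences $Pf_{z_i}$, $P\bar g_{z_i}$ has a norm convergent subsequence.
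\end{prop}
\begin{proof}
Suppose not, and write $f_i=f_{z_i}$, $g_i=g_{z_i}$. After passing to a subsequence, let $u_i$ and $v_i$ be $P\bar g_i$ and $Pf_i$ minus their weak limits. These sequences are weakly null, bounded in $L^4$, and bounded away from $0$ in $L^2$. We may assume that $g_iu_i\to u$ and $\bar f_iv_i\to v$ weakly. Then $\int u\,d\sigma=\lim\|u_i\|^2>0$, so $u\neq0$. Likewise $v\neq0$.

Let $a,b\in C(S)$ have disjoint supports, and let $A=T_{fg}-T_fT_g$. As $\|k_z\|_{L^{4/3}}\to0$, the sequence $U_{z_i}(au_i)$ is weakly null. Moreover, $P(au_i)-au_i\to0$ and $P(bv_i)-bv_i\to0$ in norm, and $\bar bPa$ is compact. Hence
\[ 0=\lim_i\langle U_{z_i}AU_{z_i}(au_i),bv_i\rangle=-\lim_i\langle\bar bPa(g_iu_i),\bar f_iv_i\rangle=-\langle\bar bPau,v\rangle . \]
Varying $a$ and $b$, we find $\overline{v(x)}K(x,y)u(y)=0$ almost everywhere. This is impossible, since $K$ has no zeros.
\end{proof}

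\subsection{The full Toeplitz algebra}
Every $A\in\mathcal T$ has compact commutators with $C(S)$ and satisfies
\[ \omega_A(\varepsilon):=\sup\{\|[A,\xi]\|;\ \|\xi\|_{L^\infty}\leq1,\ \|\xi\|_{\BMO}\leq\varepsilon\}\to0,\quad\varepsilon\to0 . \]
Indeed, each of these properties defines a closed algebra containing $P$ and $L^\infty$. The second property is the continuity which allows us to average.

\begin{lem}\label{average}
Let $u,v\in L^2$. Let $0\leq\chi_i\leq1$ be countably many functions, at most $C_1$ of which are nonzero at any point, with $\sum\chi_i^2=1$ almost everywhere on $\{v\neq0\}$. If $\|\sum\pm\chi_i\|_{\BMO}\leq\varepsilon$ for all choices of signs, then
\[ \Big|\langle Au,v\rangle-\sum_i\langle A\chi_iu,\chi_iv\rangle\Big|\leq C_1^2\,\omega_A(\varepsilon)\|u\|\|v\| . \]
\end{lem}
\begin{proof}
Let $\xi=\sum\pm\chi_i$ with independent random signs. Take expectations in the identity $\langle A\xi u,\xi v\rangle=\langle Au,\xi^2v\rangle+\langle[A,\xi]u,\xi v\rangle$.
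\end{proof}

Let $\mathcal M$ be the uncentered maximal operator for $d$-balls. We use the Coifman--Rochberg inequality \cite{CR}, whose proof applies to any doubling space: for $0\neq w\in L^1$ and every ball $B$,
\begin{equation}\label{cr}
[(\mathcal Mw)^{1/2}]_{1,B}\leq C\inf_B(\mathcal Mw)^{1/2},\qquad\text{and hence}\qquad\|\log\mathcal Mw\|_{\BMO}\leq C .
\end{equation}

\begin{proof}[Proof of Theorem B]
The compact operators lie in $\mathcal T$ \cite{Co} and $k_z\to0$ weakly, so the conditions are necessary. Now assume that they hold.

\emph{Step 1: balls.} We claim that
\[ \beta(r):=\sup\{\rho^{-\nu}|\langle Au,v\rangle|;\ |u|,|v|\leq1_{B(\zeta,\rho)},\ \zeta\in S,\ \rho\leq r\}\to0,\quad r\to0 . \]
Otherwise there are $\zeta_i\to\zeta$, $r_i\to0$ and $|u_i|,|v_i|\leq1_{B(\zeta_i,r_i)}$ with $|\langle Au_i,v_i\rangle|\geq cr_i^\nu$. After decreasing $c$, we may assume that $u_i$ and $v_i$ vanish on a neighborhood of $\zeta$, which depends on $i$. Let $F_i$ be the union of their supports and $z_i=(1-r_i^2)\zeta_i$. By \eqref{size}, the functions $g_i=r_i^{-n}u_i/k_{z_i}$ and $h_i=r_i^{-n}v_i/k_{z_i}$ are uniformly bounded.

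The sets $F_i$ shrink to $\zeta$, and $k_{z_i}\to0$ uniformly away from $\zeta$. Passing to a subsequence, we may thus assume that the $F_i$ are disjoint and that $\|1_{F_j}k_{z_i}\|\leq2^{-\max\{i,j\}}$ for $i\neq j$. Then $g=\sum g_i$ and $h=\sum h_i$ are bounded, and
\[ (T_{\bar h}AT_g)^\sim(z_i)=\langle A(gk_{z_i}),hk_{z_i}\rangle=r_i^{-\nu}\langle Au_i,v_i\rangle+o(1). \]
This contradicts our assumption.

\emph{Step 2: sets of small measure.} For each $\varepsilon>0$ there is $\tau>0$ such that
\begin{equation}\label{restricted}
|\langle Au,v\rangle|\leq\varepsilon|F|\quad\text{whenever }|u|,|v|\leq1_F\text{ and }0<|F|\leq\tau .
\end{equation}
To see this, let $L\geq1$ and put
\[ \Omega=\{\mathcal M1_F>e^{-L}\},\qquad \phi=L^{-1}\log_+(e^L\mathcal M1_F). \]
Then $|\Omega|\leq Ce^L|F|$, so the open set $\Omega$ is not all of $S$ if $\tau$ is small. We have $0\leq\phi\leq1_\Omega$, and $\phi=1$ almost everywhere on $F$. By \eqref{cr}, $\|\phi\|_{\BMO}\leq C/L$, and $[\phi]_{1,B}\leq C/L$ for every ball $B$ which meets $S\setminus\Omega$.

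Take a Whitney partition $\sum\theta_i^2=1_\Omega$. Here $0\leq\theta_i\leq1_{B(x_i,r_i)}$ with $r_i=d(x_i,S\setminus\Omega)/10$, the balls have bounded overlap, and $\theta_i$ is Lipschitz with constant $C/r_i$. We check that $\xi=\phi\theta$, with $\theta=\sum\pm\theta_i$, satisfies $\|\xi\|_{\BMO}\leq C/L$. Let $B=B(x,\rho)$ and $\rho'=d(x,S\setminus\Omega)$. If $\rho'\leq2\rho$, then $[\xi]_{1,B}\leq C[\phi]_{1,3B}\leq C/L$. If $\rho'>2\rho$, then $|\theta-\theta(x)|\leq C\rho/\rho'$ on $B$. Comparing means along the balls between $B$ and $B(x,2\rho')$ gives $[\phi]_{1,B}\leq CL^{-1}\log(2\rho'/\rho)$. So $\xi$ differs from the constant $\theta(x)[\phi]_{1,B}$ by at most $C/L$ in mean on $B$.

We have $\sum r_i^\nu\leq C|\Omega|$. Lemma \ref{average} with $\chi_i=\phi\theta_i$ therefore gives
\[ |\langle Au,v\rangle|\leq C\omega_A(C/L)|F|+Ce^L\beta\big(C(e^L\tau)^{1/\nu}\big)|F| . \]
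Choosing first $L$ large and then $\tau$ small proves \eqref{restricted}.

\emph{Step 3: conclusion.} Let $B$ be a ball with $|B|\leq\tau$, let $u,v$ be unit vectors vanishing outside $B$, and put $w=|u|+|v|$. Fix a Lipschitz function $\gamma\geq0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\gamma(\cdot-k)^2=1$. For $L\geq1$ put $\chi_k=\gamma(L^{-1}\log\mathcal Mw-k)$. By \eqref{cr}, every sum $\sum\pm\chi_k$ has $\BMO$ norm at most $C/L$. With $F_k=B\cap\{\mathcal Mw>e^{L(k-1)}\}$ we have $|\chi_ku|,|\chi_kv|\leq e^{L(k+1)}1_{F_k}$ almost everywhere. Lemma \ref{average}, \eqref{restricted} and the $L^2$ boundedness of $\mathcal M$ yield
\[ |\langle Au,v\rangle|\leq C\omega_A(C/L)+\varepsilon\sum_ke^{2L(k+1)}|F_k|\leq C\omega_A(C/L)+C\varepsilon e^{4L} . \]
Choosing $L$ and then $\varepsilon$, we see that $\|1_BA1_B\|\to0$ uniformly as the radius of $B$ tends to $0$.

Finally, take finitely many real continuous functions $\chi_j$ with $\sum\chi_j^2=1$, supported in small balls $B_j$. Then $A-\sum\chi_jA\chi_j=\sum\chi_j[\chi_j,A]$ is compact, while $\|\sum\chi_jA\chi_j\|\leq\max_j\|1_{B_j}A1_{B_j}\|$ is arbitrarily small. Hence $A$ is compact.
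\end{proof}

\section{Discussion}
The following example shows that the tests involving the symbols cannot be dropped from Theorem A. Let $n=1$, let $\theta(z)=\exp(-\frac{1+z}{1-z})$, and let $b$ be the Blaschke product with zeros $a_j=1-2^{-j}$, $j\geq 1$. Then
\[ A=T_\theta T_{\bar\theta}-T_{\theta b}T_{\overline{\theta b}} \]
is the orthogonal projection onto the infinite-dimensional space $\theta H^2\ominus\theta bH^2$. Put $s=(1-|z|^2)/|1-z|^2$. Since $|1-a_jz|\geq c(2^{-j}+|1-z|)$, we have
\[ \|Ak_z\|^2=|\theta(z)|^2(1-|b(z)|^2)\leq e^{-2s}\sum_j\frac{(1-|z|^2)(1-a_j^2)}{|1-a_jz|^2}\leq Cse^{-2s}|1-z| . \]
This tends to $0$ as $z\to1$, and also as $z$ approaches any other boundary point, because then $s\to0$. So $Ak_z=A^\ast k_z\to0$, although $A$ is not compact. For the same reason, the factors $T_h$ and $T_g$ are needed in Theorem B.

Three comments conclude the paper.
\begin{enumerate}[1)]
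\item The operators in Theorem A are bounded on every $L^p$, $1<p<\infty$. By Krasnosel'skii's interpolation theorem for compact operators, the same condition characterizes compactness on $H^p$ for each such $p$.
\item The tests in Theorem A depend on how $A$ is written as a sum of products, and every representation gives a necessary and sufficient condition. We do not know whether, for $A=T_{fg}-T_fT_g$, the last two tests can be replaced by the alternative of Proposition \ref{alternative}.
\item M\"obius invariance enters the proof of Theorem A only through Proposition \ref{cubes}. The remaining steps use the kernel estimates \eqref{kernel}, the $L^p$ bounds and the dyadic cubes. The Szeg\H{o} projection of the polydisc does not satisfy \eqref{kernel}, so that case is not covered.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACS} S. Axler, S.-Y. A. Chang and D. Sarason, \emph{Products of Toeplitz operators}, Integral Equations Operator Theory 1 (1978), 285--309.
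\bibitem{AZ} S. Axler and D. Zheng, \emph{Compact operators via the Berezin transform}, Indiana Univ. Math. J. 47 (1998), 387--400.
\bibitem{BI} W. Bauer and J. Isralowitz, \emph{Compactness characterization of operators in the Toeplitz algebra of the Fock space $F^p_\alpha$}, J. Funct. Anal. 263 (2012), 1323--1355.
\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.
\bibitem{Co} L. A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ. Math. J. 23 (1973), 433--439.
\bibitem{CJS} R. R. Coifman, P. W. Jones and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. 2 (1989), 553--564.
\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.
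\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.
\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. 83 (1977), 569--645.
\bibitem{CT} A. Culiuc and S. Treil, \emph{The Carleson embedding theorem with matrix weights}, Int. Math. Res. Not. IMRN (2019), no. 11, 3301--3312.
\bibitem{De} V. Dewage, \emph{Toeplitz algebra of bounded symmetric domains: A quantum harmonic analysis approach via localization}, arXiv:2502.03625.
\bibitem{Fu} R. Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. 279 (2020), 108661.
\bibitem{GJ} J. B. Garnett and P. W. Jones, \emph{The distance in BMO to $L^\infty$}, Ann. of Math. 108 (1978), 373--393.
\bibitem{GoZ} P. Gorkin and D. Zheng, \emph{Essentially commuting Toeplitz operators}, Pacific J. Math. 190 (1999), 87--109.
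\bibitem{GuZ} K. Guo and D. Zheng, \emph{The distribution function inequality for a finite sum of finite products of Toeplitz operators}, J. Funct. Anal. 218 (2005), 1--53.
\bibitem{Ha} R. Hagger, \emph{Essential commutants and characterizations of the Toeplitz algebra}, J. Operator Theory 86 (2021), 125--143.
\bibitem{LW} Y. Li and Z. Wang, \emph{Compact Toeplitz operators via the Berezin transform on radial weighted Bergman spaces}, arXiv:2608.23733.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.
\bibitem{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.
\bibitem{Su} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. 56 (2007), 2185--2232.
\bibitem{Vo} A. Volberg, \emph{Two remarks concerning the theorem of S. Axler, S.-Y. A. Chang and D. Sarason}, J. Operator Theory 7 (1982), 209--218.
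\bibitem{We} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. 25 (1984), 1404--1411.
\bibitem{Xia1} J. Xia, \emph{On the compactness of the product of Hankel operators on the sphere}, Proc. Amer. Math. Soc. 136 (2008), 1375--1384.
\bibitem{Xia2} J. Xia, \emph{Boundedness and compactness of Hankel operators on the sphere}, J. Funct. Anal. 255 (2008), 25--45.
\bibitem{Zh1} D. Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. 138 (1996), 477--501.
\bibitem{Zh2} D. Zheng, \emph{Toeplitz operators and Hankel operators on the Hardy space of the unit sphere}, J. Funct. Anal. 149 (1997), 1--24.
\end{thebibliography}

\end{document}
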